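\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\bn}{\mathbf n}
\newcommand{\sA}{\mathsf A}
\newcommand{\Remark}{\medskip\noindent\textit{Remark.}\ }
\date{}
\begin{document}

\begin{center}
{\bf\Large BOUNDARY VALUE PROBLEMS WITH MEASURES FOR\\[3mm]
SCHR\"ODINGER EQUATIONS BEYOND THE HARDY SCALE}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We classify the positive solutions of $-\Delta u+Vu=0$ in a smooth bounded domain $\Om$ for potentials which blow up faster than $d^{-2}$, where $d$ is the distance to the boundary. If $V=a(x)d^{-\alpha}$ with $\alpha>2$, and $a>0$ is H\"older continuous of order $2(\alpha-2)/(\alpha+2)$, a weighted boundary trace puts the nonnegative solutions in one-to-one correspondence with the nonnegative measures on $\partial\Om$. The exponent is sharp: below it, one Dirac mass can be the trace of a continuum of minimal solutions. For smooth $a$, the power may be replaced by a regular profile of arbitrarily fast growth. These results follow from a theorem, valid in any domain, which identifies the Martin boundary with the set of rays of an approximate solution of the eikonal equation.
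\end{abstract}

\noindent{\it\footnotesize 2020 Mathematics Subject Classification}. {\scriptsize 35J10; 35J25; 31C35; 35C15.}\\
{\it\footnotesize Key words}. {\scriptsize Singular potentials; boundary trace; Martin kernel; Radon measures; eikonal equation.}

\tableofcontents

\section{Introduction}

Let $\Om$ be a smooth bounded domain of $\R^N$, $N\ge2$, let $d(x)=\mathrm{dist}(x,\partial\Om)$, and let $V\ge0$ be locally bounded in $\Om$. We consider the nonnegative solutions of
\begin{equation}\label{bvp}
\left\{\begin{array}{rl}-\Delta u+Vu=0&\quad\text{in }\Om,\\ u=\mu&\quad\text{on }\partial\Om,\end{array}\right.
\end{equation}
where $\mu$ belongs to the cone $\mathfrak M_+(\partial\Om)$ of nonnegative Radon measures. For $V=0$ the Riesz--Herglotz theorem settles the matter: each measure is the boundary value of exactly one solution, and there are no other nonnegative solutions. V\'eron and Yarur \cite{VY} asked how much of this survives when $V$ is singular. They understand the boundary condition in the usual weak sense, give conditions for solvability, and attach a boundary trace to each positive solution by sweeping. They also point out the limit of this approach. For $V=cd^{-2}$ the Poisson kernel of $-\Delta+V$ vanishes identically, and the trace detects none of the positive solutions.

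As long as $V\le Cd^{-2}$, it suffices to renormalize the boundary condition. Indeed Ancona \cite{An} proved that the Martin boundary is then $\partial\Om$ (see Suzuki \cite{Su} for earlier sufficient conditions). The theory of boundary traces for Hardy-type potentials rests on his theorem \cite{Ma,MN,GN}. Its proof uses a scale-invariant Harnack inequality, as does the recent axiomatic treatment \cite{Ha}, and this inequality is lost when $d^2V\to\infty$. For $V\ge cd^{-\alpha}$ with $\alpha>2$, D\'iaz, G\'omez-Castro, Rakotoson and Temam \cite{DGRT} showed that the very weak formulation leaves no room for boundary data. The classifications beyond the Hardy scale that we know of require a separation of variables. They concern radial potentials and skew products (Nakai \cite{Na}, Murata \cite{Mu1,Mu2,Mu4}, Murata and Tsuchida \cite{MT}) and their semismall perturbations \cite{Mu3}.

We treat this range without any symmetry. Suppose that $V$ behaves like $a(x)v(d(x))$ near $\partial\Om$. Let $G$ be the Green function of $-\Delta+V$, fix $x_0\in\Om$, and put $g=G(x_0,\cdot)$ and $\Sigma_t=\{d=t\}$. We say that $u$ has {\it trace} $\mu$, and this is the meaning we give to the boundary condition in \eqref{bvp}, if
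\begin{equation}\label{trace}
\lim_{t\to0}\,2\int_{\Sigma_t}\zeta\,\sqrt{a\,v(t)}\;g\,u\,dS=\int_{\partial\Om}\zeta\,d\mu\qquad\forall\zeta\in C(\overline\Om).
\end{equation}
We say that $V$ has the {\it Herglotz property} if the following statements hold.

\smallskip
\noindent 1- The kernel $M(x,y)=\lim_{z\to y}G(x,z)/g(z)$ exists for each $y\in\partial\Om$ and is a minimal positive solution. The Martin compactification is $\overline\Om$.

\smallskip
\noindent 2- Every nonnegative solution has a trace in $\mathfrak M_+(\partial\Om)$.

\smallskip
\noindent 3- For every $\mu\in\mathfrak M_+(\partial\Om)$, problem \eqref{bvp} has exactly one nonnegative solution, namely $u=\int_{\partial\Om}M(\cdot,y)\,d\mu(y)$.

\smallskip
For powers of the distance we find a critical regularity,
\begin{equation}\label{gamma}
\gamma_\alpha=\frac{2(\alpha-2)}{\alpha+2}\in(0,2).
\end{equation}
Here $C^\gamma$ stands for $C^{0,\gamma}$ if $\gamma\le1$ and for $C^{1,\gamma-1}$ if $1<\gamma<2$. Theorems \ref{t:crit} and \ref{t:sharp} give the following.

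\smallskip
{\it Let $\alpha>2$. If $a\in C^{\gamma_\alpha}(\overline\Om)$ is positive and
\begin{equation}\label{power}
V=a\,d^{-\alpha}+O(d^{-1-\alpha/2}),
\end{equation}
then $V$ has the Herglotz property. Both exponents are optimal in every smooth bounded domain. In particular, for each $\gamma<\gamma_\alpha$ there is a positive $a\in C^\gamma(\overline\Om)$ such that, with $V=ad^{-\alpha}$, some Dirac mass is the trace of a continuum of distinct minimal solutions.}

\smallskip
As $\alpha\downarrow2$ we have $\gamma_\alpha\to0$, and the remainder in \eqref{power} becomes $O(d^{-2})$. Thus Ancona's theorem for smooth domains sits at the end of a critical line. No smallness is required of the H\"older norm or of the remainder, which is merely measurable.

The speed of the blow-up is not an obstruction in itself (Theorem \ref{t:profile}).

\smallskip
{\it Let $v>0$ be smooth with $v'<0$ near $0$. Assume that $t^2v(t)\to\infty$ and that $(v/v')'$ has a finite limit as $t\to0$. Then $V=a\,v(d)$ has the Herglotz property for every positive $a\in C^\infty(\overline\Om)$.}

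\smallskip
This covers $v(t)=t^{-2}|\ln t|^k$ with $k>0$, as well as $e^{1/t}$ and all towers of exponentials.

All these statements, including the counterexample, come from one result about an arbitrary domain (Theorems \ref{t:martin} and \ref{t:trace}).

\smallskip
{\it If $V$ is close to $|\nabla\Phi|^2$, and the level sets of $\Phi$ are convex in the sense of Definition \ref{d:phase}, then the Martin boundary is the manifold of gradient lines of $\Phi$. All its points are minimal, and the representing measure of a solution is a weighted limit of that solution.}

\smallskip
The gradient lines are geodesics of the Agmon metric $|\nabla\Phi|^2|dx|^2$ \cite{Ag}, and they explain \eqref{gamma}. After $e^{-\Phi}$ is factored out, the equation has a drift of size $d^{-\alpha/2}$. While the drift crosses a layer of width $d$, diffusion acts over the much shorter length $\ell=d^{(\alpha+2)/4}$. A coefficient of class $C^\gamma$ can focus on one boundary point a bundle of geodesics of width $d^{2/(2-\gamma)}$. This width is $O(\ell)$ exactly when $\gamma\ge\gamma_\alpha$.

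The Harnack inequality is replaced by a gradient estimate at the scale $\ell$, proved in Section 2. We use the doubling of variables of Ishii and Lions \cite{IL}, which is the analytic form of the reflection coupling of \cite{LR}. This method is known to give Lipschitz bounds for dissipative drifts in $\R^N$ \cite{FIL,PP,CLN,Co}. Here it is carried out at a variable scale, for a drift which is infinitely strong at that scale and contracts only transversally. Sections 3 and 4 contain the representation formula and the trace. Section 5 returns to problem \eqref{bvp}.

\section{The gradient estimate}

In Sections 2--4, $\Om$ is any domain of $\R^N$, $N\ge2$, and $0\le V\in L^\infty_{loc}(\Om)$. We write $W^2_{loc}=\bigcap_{p<\infty}W^{2,p}_{loc}$. Solutions belong to this space, hence to $C^1$. Matrices carry the operator norm.

\begin{definition}\label{d:phase}
Let $T$ be a smooth function in $\Om$ such that all the sets $\{T\le\tau\}$ are compact. Let $\Phi$ and $\ell>0$ be smooth in $\{T\ge\tau_0\}$, and put $\ve=\ell|\nabla T|$. The triple $(\Phi,T,\ell)$ is a {\bf convex phase} for $V$ if $\ve\to0$ as $T\to\infty$ and there are $c_0,C>0$ such that, in $\{T\ge\tau_0\}$,
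\begin{gather}
|\nabla\ell|\le C\ve,\qquad \ell|D^2\ell|+\ell^2|D^2T|\le C\ve^2,\label{P1}\\
\ell^2\,\nabla\Phi\cdot\nabla T\ge c_0,\qquad \ell^2|\nabla\Phi||\nabla T|+\ell^2|D^2\Phi|\le C,\label{P2}\\
\ell^2\big(D^2\Phi(e,e)-\nabla\Phi\cdot\nabla\ln\ell\big)\ge c_0\quad\text{for all unit vectors }e\perp\nabla\Phi,\label{P3}\\
\ell^2\big|V-|\nabla\Phi|^2\big|\le C.\label{P4}
\end{gather}
\end{definition}

Condition \eqref{P3} says that the level sets of $\Phi$ are uniformly convex for the metric $\ell^{-2}|dx|^2$, up to the normalizing factor $\ell|\nabla\Phi|$. We fix a convex phase until the end of Section 4. The words {\it near infinity} mean in $\{T\ge\tau\}$ for large $\tau$, and $O$, $o$ refer to $T\to\infty$. We set
$$\nu=\nabla\Phi/|\nabla\Phi|,\qquad\cA=\Delta-2\nabla\Phi\cdot\nabla .$$
By \eqref{P1} and \eqref{P2}, near infinity,
\begin{equation}\label{AT}
\ell|\nabla\Phi|\asymp\ve^{-1},\qquad \ell^2\cA T\le-c_0 .
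\end{equation}
The function $1/|\nabla T|=\ell/\ve$ has bounded gradient, and $T$ is proper. Hence, for fixed $R$ and $x$ near infinity, the ball $B_{R\ell(x)}(x)$ lies in $\Om$. On this ball $T$, $\nu$, $\ln\ell$, $\ln\ve$ and $\ln|\nabla\Phi|$ oscillate by $O(\ve(x))$. We use this fact freely.

Fix an even function $\kappa\in C_c^\infty(B_1)$ with $\kappa\ge0$ and $\int\kappa=1$, and put
$$\overline q(x)=\int q(x+\ell(x)z)\kappa(z)\,dz,\qquad [q](x)=\ell(x)\sup_{B_{\ell(x)}(x)}|\nabla q|.$$

\begin{lemma}\label{l:av}
If $q\in W^2_{loc}$ near infinity, then $\overline q$ is smooth near infinity and
$$|\overline q-q|+\ell|\nabla\overline q|+\ell^2|D^2\overline q|+\ell^2\big|\overline{\Delta q}\big|+\ell^2\big|\nabla\Phi\cdot\nabla\overline q-\overline{\nabla\Phi\cdot\nabla q}\big|\le C[q].$$
\end{lemma}

\begin{proof}
The bound for the first term is clear. We have $\nabla\overline q(x)=\int\big(\nabla q+(z\cdot\nabla q)\nabla\ell(x)\big)\kappa\,dz$, where $\nabla q$ is taken at $x+\ell(x)z$. This bounds the second term. It also bounds the last one, since
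$$|\nabla\Phi(x+\ell z)-\nabla\Phi(x)|+|\nabla\Phi\cdot\nabla\ell|\le C/\ell .$$
For the third term, change variables to $y=x+\ell(x)z$ and differentiate the kernel. For the fourth, integrate by parts once.
\end{proof}

The important point in the next result is that $C_0$ does not depend on $k$.

\begin{theorem}\label{t:grad}
For every $A\ge0$ there exist $C_0,\beta>0$ with the following property. Let $F,k\ge0$ be constants and $H(p)=\min\{|p|^2,k^2\}$. Assume that, near infinity, $\vp\in W^2_{loc}$, $\vp=O(T)$ and
\begin{equation}\label{ineq}
\big|\ell^2\cA\vp+H(\ell\nabla\vp)\big|\le F+A\,\ell|\nabla\vp|\quad\text{a.e.}
\end{equation}
Then $\ell|\nabla\vp|\le C_0F+O(e^{-\beta T})$.
\end{theorem}

\begin{proof}
{\it Step 1: the constants.} By \eqref{P2} and \eqref{P3} there is $\Lambda>0$ such that
\begin{equation}\label{P3'}
\ell^2\big(D^2\Phi(e,e)-\nabla\Phi\cdot\nabla\ln\ell\big)+\Lambda|e\cdot\nu|\ge c_0\quad\text{for all unit vectors }e.
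\end{equation}
Let $Q(r)=(c_0r^2-6Ar)/8$, and define $\omega$ by $\omega(0)=0$ and $\omega'(r)=e^{Q(r)}\big(1+\frac14\int_r^\infty e^{-Q}\big)$. Then $\omega'>0$ and
\begin{equation}\label{omega}
4\omega''=(c_0r-3A)\omega'-1 .
\end{equation}
Since $\omega(2R)/\omega(R)\to\infty$ as $R\to\infty$, we can fix $R$ with $\omega(2R)\ge8\omega(R)$. We then fix $\beta\in(0,1)$ such that
\begin{equation}\label{beta}
2\beta\,(\omega(2R)+1)\,\ell^2\nabla\Phi\cdot\nabla T\le1/4 .
\end{equation}
For $C_1,\eta>0$ put
$$\rho=F+C_1e^{-\beta T}+\eta e^{\beta T},\qquad r=r(x,y)=|y-x|/\ell(x).$$
Uniformly in $F,C_1,\eta$ we have $\ell|\nabla\rho|+\ell^2|D^2\rho|\le C\ve\rho$ and $|\nabla\Phi\cdot\nabla\rho|\le\beta\rho\,\nabla\Phi\cdot\nabla T$.

Let $\tau_1$ be large. It may depend on $k$ and on the region where \eqref{ineq} holds, but not on $C_1$ or $\eta$. Since $\vp$ is locally Lipschitz, we can choose $C_1$, independently of $\eta$, so that
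\begin{equation}\label{inner}
\vp(y)-\vp(x)\le\rho(x)\omega(r)\quad\text{if }\tau_1\le T(x)\le\tau_1+1,\ r\le2R .
\end{equation}
Because $\eta>0$ and $\vp=O(T)$, the number
$$J_0=\sup\Big\{\frac{\vp(y)-\vp(x)}{\rho(x)}:T(x)\ge\tau_1,\ r\le R\Big\}$$
is finite. We set $J=\max\{12,\,4J_0/\omega(2R)\}$ and claim that
\begin{equation}\label{claim}
\vp(y)-\vp(x)\le J\rho(x)\omega(r)\quad\text{if }T(x)\ge\tau_1,\ r\le2R .
\end{equation}
The claim implies the theorem. Indeed it gives $J_0\le J\omega(R)\le\max\{12\omega(R),J_0/2\}$, so that $J=12$. Letting $y\to x$ and then $\eta\to0$, we obtain $\ell|\nabla\vp|\le12\omega'(0)(F+C_1e^{-\beta T})$.

\smallskip
{\it Step 2: an interior maximum.} If \eqref{claim} fails, then for some $\eta'\in(0,1)$ the function
$$\Psi(x,y)=\vp(y)-\vp(x)-J\rho(x)\big(\omega(r)+\eta'\big)$$
has a positive supremum over $\{T(x)\ge\tau_1,\ r\le2R\}$. It tends to $-\infty$ as $T(x)\to\infty$, so the supremum is attained at some $(x,y)$. At this point $r>0$, and $T(x)>\tau_1+1$ by \eqref{inner}. Moreover $r<2R$. Otherwise we cut $[x,y]$ into three equal pieces, apply the definition of $J_0$ to each, and get $\vp(y)-\vp(x)\le4J_0\rho(x)\le J\rho(x)\omega(2R)$.

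All the hypotheses are invariant under dilations, so we may assume that $\ell(x)=1$. From now on $\ve$ and $\rho$ denote the values at $x$. The constants in $O(\ve)$ do not depend on $J,C_1,\eta,\eta'$. Put $e=(y-x)/r$ and $P=J\rho\,\omega'(r)$. The condition $\nabla\Psi=0$ reads
\begin{equation}\label{first}
\nabla\vp(y)=Pe,\qquad\nabla\vp(x)=Pe+Pr\nabla\ell(x)-J(\omega+\eta')\nabla\rho(x)=Pe+O(\ve)J\rho .
\end{equation}

{\it Step 3: the contradiction.} Define $\theta>0$ by
$$\theta^2=1+\Lambda r\,\frac{\mathrm{sgn}(e\cdot\nabla\Phi(y))}{|\nabla\Phi(y)|}=1+O(\ve)r .$$
Complete $e$ to an orthonormal basis $e,e_2,\dots,e_N$, and consider the constant coefficient operator
$$\mathcal D=(e\cdot\nabla_x-\theta e\cdot\nabla_y)^2+\sum_{i=2}^N(e_i\cdot\nabla_x+\theta e_i\cdot\nabla_y)^2 .$$
It maps $\vp(y)-\vp(x)$ to $\theta^2\Delta\vp(y)-\Delta\vp(x)$. In the first direction, $|y-x|$ has first derivative $-(1+\theta)$ and second derivative $0$. In the other directions it has first derivative $0$ and second derivative $(\theta-1)^2/r=O(\ve^2)$. Hence, at the maximum point,
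$$\mathcal D\big[\rho\,(\omega(r)+\eta')\big]=\rho\,\big(4\omega''+O(\ve)\big).$$
We apply Bony's maximum principle \cite{Bo}: at a local maximum of a function $\Psi\in W^{2,p}_{loc}(\R^{2N})$ with $p>2N$, the essential lower limit of $\mathcal D\Psi$ is nonpositive. We then use \eqref{ineq} near $x$ and $y$, together with the continuity of $\nabla\vp$. Since $H$ is $2k$-Lipschitz and $H(p)\le k|p|$, the two terms containing $H$ cancel up to $O(\ve)J\rho$, by \eqref{first}. We obtain
\begin{equation}\label{second}
J\rho\,\big(4\omega''+O(\ve)\big)\ge2\big[\theta^2\,\nabla\Phi\cdot\nabla\vp(y)-\nabla\Phi\cdot\nabla\vp(x)\big]-3F-3AP .
\end{equation}
By \eqref{first} and the choice of $\theta$, the bracket equals
$$P\Big(\int_0^rD^2\Phi(x+se)(e,e)\,ds+\Lambda r|e\cdot\nu(y)|-r\,\nabla\Phi\cdot\nabla\ell(x)\Big)+J(\omega+\eta')\,\nabla\Phi\cdot\nabla\rho(x).$$
By \eqref{P1} and \eqref{P2}, $\nabla\Phi\cdot\nabla\ln\ell$ oscillates by $O(\ve)$ on $[x,y]$, and so do $\nu$ and $\ell$. Therefore \eqref{P3'} and \eqref{beta} show that the bracket is at least $Pr(c_0-O(\ve))-J\rho/8$. We divide \eqref{second} by $J\rho\ge12F$ and get
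$$4\omega''\ge(2c_0r-3A)\omega'-\tfrac12-O(\ve).$$
This contradicts \eqref{omega} if $\tau_1$ is large enough.
\end{proof}

\section{Representation formula}

By \eqref{P4} and \eqref{AT}, $V>0$ near infinity. Hence $-\Delta+V$ has a symmetric Green function $G$, which is the increasing limit of the Dirichlet Green functions $G_n$ of the sets $\{T<n\}$. We denote the corresponding integral operators by $\mathbb G$ and $\mathbb G_n$. We put
$$g=G(x_0,\cdot),\qquad\cL=\Delta+2\nabla\ln g\cdot\nabla,$$
so that $(\Delta-V)(g\psi)=g\cL\psi$ away from $x_0$. From now on $\beta$ denotes a positive constant which may decrease from line to line.

\begin{proposition}\label{p:g}
We have $\nabla\ln g=-\nabla\Phi+O(1/\ell)$. For each $x\in\Om$, the function $q=G(x,\cdot)/g$ lies between two positive constants near infinity, and $\ell|\nabla q|=O(e^{-\beta T})$.
\end{proposition}

\begin{proof}
The function $f=\ell^2(V-|\nabla\Phi|^2+\Delta\Phi)$ satisfies $|f|\le F$ for some constant $F$. Let $C_0$ be given by Theorem \ref{t:grad} with $A=0$, and take $k=C_0F+1$. Fix a large $\tau$. Since $H$ is bounded, Schauder's fixed point theorem provides a solution $\vp_n$ of
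\begin{equation}\label{trunc}
\ell^2\cA\vp+H(\ell\nabla\vp)=f
\end{equation}
in $\{\tau<T<n\}$ with zero boundary values. By \eqref{AT} and the maximum principle, $|\vp_n|\le c_0^{-1}(F+k^2)(T-\tau)$. Interior $W^{2,p}$ estimates yield a limit $\vp=O(T)$ which solves \eqref{trunc} in $\{T>\tau\}$. By Theorem \ref{t:grad}, $\ell|\nabla\vp|\le k$ near infinity. There \eqref{trunc} becomes $\cA\vp+|\nabla\vp|^2=\ell^{-2}f$, which means that $h=e^{\vp-\Phi}$ solves $\Delta h=Vh$.

The function $q_x=G(x,\cdot)/h$ is annihilated near infinity by $\cL_h=\cA+2\nabla\vp\cdot\nabla$, and $\ell^2\cL_hT\le-c_0+O(\ve)<0$ there. Comparing $G_n(x,\cdot)$ with a multiple of $h$, we see that $q_x$ is bounded above. For large $\tau'$ and any $\eta>0$, the function $q_x+\eta(T-\tau')$ is an $\cL_h$-supersolution in $\{T>\tau'\}$ which tends to $+\infty$. Hence $q_x\ge\min_{\{T=\tau'\}}q_x>0$ in this set.

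Finally $|\ell^2\cA q_x|\le2k\,\ell|\nabla q_x|$. Theorem \ref{t:grad}, with $F=0$ and $H=0$, gives $\ell|\nabla q_x|=O(e^{-\beta T})$. Both assertions follow, since $g=hq_{x_0}$ and $q=q_x/q_{x_0}$.
\end{proof}

In particular, near infinity,
\begin{equation}\label{LT}
\cL=\cA+O(1/\ell)\cdot\nabla,\qquad\ell^2\cL T\le-c_0 .
\end{equation}

We call {\it rays} the integral curves of $X=\nabla\Phi/(\nabla\Phi\cdot\nabla T)$. As $X\cdot\nabla T=1$ and $T$ is proper, each ray crosses each level $\{T=\tau\}$, $\tau\ge\tau_0$, exactly once. So the set $\Gamma$ of rays is a compact manifold, diffeomorphic to $\{T=\tau_0\}$. Let $\pi(z)$ be the ray through $z$. We compactify $\Om$ as $\widehat\Om=\Om\cup\Gamma$, where $z\to\xi\in\Gamma$ means that $T(z)\to\infty$ and $\pi(z)\to\xi$.

\begin{proposition}\label{p:kernel}
For every $\xi\in\Gamma$ the limit $M(x,\xi)=\lim_{z\to\xi}G(x,z)/g(z)$ exists, locally uniformly in $x$. The kernel $M$ is continuous on $\Om\times\Gamma$, and $M(\cdot,\xi)$ is a positive solution with $M(x_0,\xi)=1$.
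\end{proposition}

\begin{proof}
Let $q=G(x,\cdot)/g$. From $\cL q=0$ and Proposition \ref{p:g} we get $2\nabla\Phi\cdot\nabla q=\Delta q+O(\ell^{-2}e^{-\beta T})$. Lemma \ref{l:av} and \eqref{P2} then give
$$|\overline q-q|+|X\cdot\nabla\overline q|=O(e^{-\beta T}).$$
Thus $q$ converges along the rays, uniformly with respect to the ray. So it extends continuously to $\Gamma$. The other statements follow from the local Harnack inequality and interior estimates in $x$.
\end{proof}

To separate the points of $\Gamma$ we need test functions.

\begin{lemma}\label{l:test}
For every $\zeta\in C^\infty(\Gamma)$ there is $\psi\in C^\infty(\Om)\cap C(\widehat\Om)$, vanishing near $x_0$ and equal to $\zeta$ on $\Gamma$, such that $\ell|\nabla\psi|+\ell^2|\cL\psi|=O(e^{-\beta T})$.
\end{lemma}

\begin{proof}
Put $Z=\zeta\circ\pi$. Then $\nabla\Phi\cdot\nabla Z=0$, and by differentiation $D^2Z\,\nabla\Phi=-D^2\Phi\,\nabla Z$. Hence \eqref{P3} gives
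$$\nabla\Phi\cdot\nabla\big(\ell^2|\nabla Z|^2\big)=2\ell^2\big(|\nabla Z|^2\,\nabla\Phi\cdot\nabla\ln\ell-D^2\Phi(\nabla Z,\nabla Z)\big)\le-2c_0|\nabla Z|^2 .$$
Since $\nabla\Phi\cdot\nabla T\le C\ell^{-2}$, integration along the rays yields $\ell|\nabla Z|=O(e^{-\beta T})$. We take $\psi=\chi\overline Z$, where $\chi$ is smooth, vanishes on a large compact set and equals $1$ near infinity. The estimates follow from Lemma \ref{l:av} and \eqref{LT}.
\end{proof}

\begin{lemma}\label{l:formula}
Let $\psi\in W^2_{loc}(\Om)$ be bounded and vanish near $x_0$. Assume that $\cL\psi$ is locally bounded and that $\ell^2\cL\psi=O(e^{-\beta T})$ for some $\beta>0$. Then $\psi$ extends continuously to $\widehat\Om$, and for all $\xi\in\Gamma$,
$$\int_\Om M(x,\xi)\,g\,|\cL\psi|\,dx\le C,\qquad\psi(\xi)=-\int_\Om M(x,\xi)\,g\,\cL\psi\,dx .$$
\end{lemma}

\begin{proof}
In $\{T<n\}$, the function $g\psi+\mathbb G_n[g\cL\psi]$ is the solution with boundary values $g\psi$. Its modulus is therefore at most $\|\psi\|_\infty\,(g-G_n(x_0,\cdot))$, which tends to $0$. Thus
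\begin{equation}\label{Gn}
g\psi=-\lim_{n\to\infty}\mathbb G_n[g\cL\psi].
\end{equation}
We apply this first to $\psi_0=\chi e^{-\beta T/2}$, with $\chi$ as above. By \eqref{LT}, $\cL\psi_0\ge c\,\ell^{-2}e^{-\beta T/2}$ near infinity, so $(\cL\psi_0)_-$ is bounded and has compact support. By monotone convergence and Harnack's inequality,
$$\mathbb G[g(\cL\psi_0)_+]=\mathbb G[g(\cL\psi_0)_-]-g\psi_0\le Cg\quad\text{near infinity}.$$
Consequently, for large $n$ and $z$ near infinity,
\begin{equation}\label{tail}
\int_{\{T>n\}}\frac{G(x,z)}{g(z)}\,g\,|\cL\psi|\,dx\le Ce^{-\beta n/2}.
\end{equation}
By dominated convergence, \eqref{Gn} becomes $\psi(z)=-\int_\Om\frac{G(x,z)}{g(z)}\,g\,\cL\psi\,dx$. We let $z\to\xi$, using Proposition \ref{p:kernel} on $\{T\le n\}$ and \eqref{tail} on its complement.
\end{proof}

\begin{theorem}\label{t:martin}
Assume that $V$ admits a convex phase. Then $\widehat\Om$ is the Martin compactification for $-\Delta+V$, and all the functions $M(\cdot,\xi)$ are minimal. The map
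$$\mu\mapsto u_\mu=\int_\Gamma M(\cdot,\xi)\,d\mu(\xi)$$
is a bijection from $\mathfrak M_+(\Gamma)$ onto the set of nonnegative solutions. For $\zeta$ and $\psi$ as in Lemma \ref{l:test}, the function $u_\mu\,g\,\cL\psi$ is integrable and
\begin{equation}\label{weak}
\int_\Om u_\mu\,(-\Delta+V)(g\psi)\,dx=-\int_\Om u_\mu\,g\,\cL\psi\,dx=\int_\Gamma\zeta\,d\mu .
\end{equation}
\end{theorem}

\begin{proof}
Surjectivity is Martin's argument \cite{Mar,Pi}. The reduced function of a positive solution $u$ on $\{T\le n\}$ is the Green potential of a measure carried by $\{T=n\}$. So $u(x)=\int\frac{G(x,z)}{g(z)}\,d\mu_n(z)$ in $\{T<n\}$, where $\mu_n\ge0$ is carried by $\{T=n\}$ and has mass $u(x_0)$. A weak* limit $\mu$ in $\widehat\Om$ is carried by $\Gamma$, and $u=u_\mu$ by Proposition \ref{p:kernel}.

Formula \eqref{weak} follows from Lemma \ref{l:formula} and Fubini's theorem. It shows that $u_\mu$ determines $\mu$. In particular the functions $M(\cdot,\xi)$ are pairwise distinct, so $\widehat\Om$ is the Martin compactification. If $M(\cdot,\xi)=u_{\mu_1}+u_{\mu_2}$, then $\mu_1+\mu_2=\delta_\xi$. This proves minimality.
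\end{proof}

\Remark Let $e^{2f}|dx|^2$ be a Cartan--Hadamard metric on $\Om$, and let $\Phi$ be the distance to a point in this metric. Assume that
$$|\nabla f|^2+|D^2f|=O(e^{2f}\Phi^{-2}),\qquad V=e^{2f}\big(1+O(1/\Phi)\big).$$
The curvature is then $O(\Phi^{-2})$. By Hessian comparison, the normal curvatures $\varkappa$ of large geodesic spheres lie between $1/\Phi$ and $C/\Phi$. It follows that $(\Phi,\ln\Phi,e^{-f}\sqrt\Phi)$ is a convex phase, the left-hand side of \eqref{P3} being $\Phi\varkappa-\frac12$. So the Martin compactification is the geodesic compactification.

\section{The boundary trace}

The measure $\mu$ can be read off from the values of $u_\mu$. Let $\bn=\nabla T/|\nabla T|$ and
$$w=2\,\nabla\Phi\cdot\bn\asymp|\nabla\Phi|\asymp(\ve\ell)^{-1}.$$

\begin{theorem}\label{t:trace}
If $\mu\in\mathfrak M_+(\Gamma)$ and $u=u_\mu$, then
$$\lim_{\tau\to\infty}\int_{\{T=\tau\}}\zeta\,w\,g\,u\,dS=\int_\Gamma\zeta\,d\mu\qquad\forall\zeta\in C(\widehat\Om).$$
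\end{theorem}

\begin{proof}
Let $\Theta$ be smooth in $\{T\le\tau\}$, constant near $x_0$ and zero on $\{T=\tau\}$. Green's formula gives
\begin{equation}\label{green}
\int_{\{T<\tau\}}gu\,\cL\Theta\,dx-\int_{\{T=\tau\}}gu\,\partial_\bn\Theta\,dS=u(x_0)\Theta(x_0).
\end{equation}
Below, the constants do not depend on $\tau$, and $o(1)$ refers to $\tau\to\infty$.

\smallskip
{\it Step 1.} Take $\Theta=1-\chi e^{T-\tau}$, with a fixed cut-off $\chi$ as in Lemma \ref{l:test}. By \eqref{LT}, $\cL\Theta\ge c\,e^{T-\tau}\ell^{-2}$ outside a fixed compact set, on which $\cL\Theta$ is bounded. Also $\partial_\bn\Theta\le0$. Hence
\begin{equation}\label{layer}
\int_{\{\tau-1<T<\tau\}}gu\,\ell^{-2}\,dx\le C .
\end{equation}

{\it Step 2.} Let $k=w/|\nabla T|\asymp\ve^{-2}$. By \eqref{P1} and \eqref{P2}, $|\nabla k|\le Cw$. So Lemma \ref{l:av} gives
$$\overline k=k(1+O(\ve)),\qquad|\nabla\overline k|\le Cw,\qquad|D^2\overline k|\le C\ve w^2 .$$
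Put $s=\tau-T$ and $E=s\overline k$. For $0\le s\le1$ we find $\nabla E=-w\bn+O((\ve+s)w)$ and $\Delta E=O(\ve w^2)$. By \eqref{LT}, $\cL E=w^2(1+O(\ve+s))$. Therefore
\begin{equation}\label{expE}
\cL e^{-jE}=w^2e^{-jE}\big(j^2-j+O(\ve+s)\big),\qquad j=\tfrac12,\,1 .
\end{equation}
Fix $s_0\in(0,1)$ such that the error term is at most $1/8$ in modulus for $s\le s_0$ and large $\tau$. Let $\vartheta(s)\in[0,1]$ be smooth, equal to $1$ for $s\le s_0/2$ and to $0$ for $s\ge s_0$. Set $\Theta_j=1-\vartheta(s)e^{-jE}$.

Where $\vartheta'\ne0$ we have $E\ge c\ve^{-2}$. Hence the terms of $\cL\Theta_j$ which contain derivatives of $\vartheta$ are $o(1)\ell^{-2}$. Moreover $-\partial_\bn\Theta_j=jw(1+o(1))$ on $\{T=\tau\}$. Using \eqref{green} with $\Theta_{1/2}$, together with \eqref{layer} and \eqref{expE}, we obtain
\begin{equation}\label{thin}
\int_{\{T<\tau\}}gu\,\vartheta\,w^2e^{-E/2}\,dx+\int_{\{T=\tau\}}gu\,w\,dS\le C .
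\end{equation}

{\it Step 3.} Since $s\le C\ve^2E$, we deduce from \eqref{expE} that, for $0\le s\le1$,
$$|\cL\Theta_1|+\ell^{-1}|\nabla\Theta_1|\le o(1)\big(\vartheta\,w^2e^{-E/2}+\ell^{-2}\big).$$
Let $\psi$ be as in Lemma \ref{l:test}, and take $\Theta=\psi\Theta_1$ in \eqref{green}. By \eqref{layer} and \eqref{thin},
$$\int_{\{T<\tau\}}gu\,\Theta_1\,\cL\psi\,dx+\int_{\{T=\tau\}}\psi\,w\,gu\,dS=o(1).$$
By \eqref{weak} and dominated convergence, the first integral tends to $-\int_\Gamma\psi\,d\mu$. This proves the theorem for $\psi$. Any $\zeta\in C(\widehat\Om)$ can be approximated by such functions, uniformly near infinity, and \eqref{thin} allows us to conclude.
\end{proof}

\section{Very singular potentials}

From now on $\Om$ is smooth and bounded, and $0\le V\in L^\infty_{loc}(\Om)$. We work near $\partial\Om$, where $d$ is smooth. We put $\bn=-\nabla d$, and $O$, $o$ refer to $d\to0$.

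\subsection{The eikonal equation}

Let $v$ be a positive smooth function on $(0,\infty)$ such that
\begin{equation}\label{v}
v'<0\text{ near }0,\qquad\lim_{t\to0}t^2v(t)=\infty,\qquad\lim_{t\to0}(v/v')'(t)\text{ exists and is finite}.
\end{equation}
We use a dot for $\frac{d}{dt}$, and set
$$m=\sqrt v,\qquad\lambda=-m/\dot m,\qquad s(t)=\int_0^t\frac{dt'}{m(t')},\qquad\lambda_0=\lim_{t\to0}\dot\lambda(t).$$
Then, as $t\to0$,
\begin{equation}\label{prof}
\lambda/t\to\lambda_0\in[0,1],\qquad\lambda m\to\infty,\qquad\lambda/(sm)\to1+\lambda_0 .
\end{equation}
Indeed, $m\to\infty$ gives $\int_0dt/\lambda=\infty$. Hence $\lambda(0+)=0$ and $\lambda/t\to\lambda_0\ge0$. If $\lambda_0>1$, then $tm$ would be nondecreasing near $0$, contrary to \eqref{v}. The second limit follows from $tm\to\infty$ if $\lambda_0>0$, and from $\frac{d}{dt}\ln(\lambda m)=(\dot\lambda-1)/\lambda$ if $\lambda_0=0$. The third follows from $\frac d{dt}(\lambda/m)=(1+\dot\lambda)/m$.

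Let $b$ be a bounded smooth function in $\{0<d<t_1\}$, for some $t_1>0$, such that
\begin{equation}\label{b}
d\,|\nabla b|\to0,\qquad\limsup_{d\to0}d^2|D^2b|\le1/8 .
\end{equation}
We regard $m,\lambda,s$ as functions of $x$ through $d(x)$, and put $f=\ln m+b$. Then
\begin{equation}\label{f}
\nabla f=\lambda^{-1}\bn+\nabla b,\qquad D^2f=\dot\lambda\lambda^{-2}\,\bn\otimes\bn-\lambda^{-1}D^2d+D^2b .
\end{equation}
If $|\nabla\Phi|=e^f$, we write $\nu=e^{-f}\nabla\Phi$, $\mathsf P=I-\nu\otimes\nu$, $\mathsf Q=e^{-f}D^2\Phi$ and $\sA=\mathsf{PQP}$. Differentiating the equation gives $\mathsf Q\nu=\nabla f$ and $D\nu=\mathsf{PQ}$.

\begin{lemma}\label{l:eik}
For small $t_0$ there is a smooth solution of $|\nabla\Phi|=e^f$ in $\{0<d\le t_0\}$ such that
$$\nu\cdot\bn\ge3/4,\qquad d\,|\sA|\le1/4,\qquad(d/\lambda)\,|\nu-\bn|^2\to0\ \text{ as }d\to0 .$$
\end{lemma}

\begin{proof}
We solve the Cauchy problem $\Phi=0$, $\nu=\bn$ on $\Sigma_{t_0}$ by characteristics. Let $\{t_*<d\le t_0\}$ be the largest collar in which the solution is smooth and $\nu\cdot\bn>1/2$. Each of its points lies on an integral curve of $\nu$ issued from $\Sigma_{t_0}$. In this proof a prime denotes the derivative in the direction $\nu$, so that $d'=-\nu\cdot\bn$ and $\nu'=\mathsf P\nabla f$.

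Let $y=1-\nu\cdot\bn=\frac12|\nu-\bn|^2$. Since $|\mathsf P\bn|^2=y(2-y)$ and $D^2d\,\bn=0$, we have for small $t_0$
$$\lambda y'=-y(2-y)-\lambda\,\mathsf P\bn\cdot\nabla b+\lambda D^2d(\nu,\nu)\le-\tfrac54\,y+C\lambda^2|\nabla b|^2 .$$
By \eqref{prof}, $\lambda\,(\ln(d/\lambda))'=(\nu\cdot\bn)(\dot\lambda-\lambda/d)=o(1)$. Hence $W=yd/\lambda$ satisfies
$$\lambda W'\le-W+C\lambda d\,|\nabla b|^2,\qquad W=0\text{ on }\Sigma_{t_0}.$$
The source term is $o(1)$, and $\lambda(\ln m)'=\nu\cdot\bn\in[\frac12,1]$, where $\ln m\to\infty$. So $W$ is as small as we wish if $t_0$ is small. Moreover $W\to0$ uniformly as $d\to0$, if $t_*=0$. The same holds for $y\le2W$.

Differentiating $|\nabla\Phi|^2=e^{2f}$ twice, we get $\mathsf Q'+f'\mathsf Q+\mathsf Q^2=D^2f+2\nabla f\otimes\nabla f$. Let $e\perp\nu$ be a unit vector transported by $e'=-(e\cdot\nabla f)\nu$. Using $\mathsf Qe=\sA e+(e\cdot\nabla f)\nu$, we obtain the Riccati equation
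$$\sA(e,e)'=-f'\sA(e,e)-|\sA e|^2+D^2f(e,e)-(e\cdot\nabla f)^2 .$$
For $Y=d\,\sA(e,e)$ it becomes
$$\lambda Y'=-\Big(\lambda f'+\frac\lambda d\,\nu\cdot\bn\Big)Y-\frac\lambda d\,|d\,\sA e|^2+\lambda d\,\big(D^2f(e,e)-(e\cdot\nabla f)^2\big).$$
Let $\eta=1/100$, and note that $(e\cdot\bn)^2\le2y$. By \eqref{prof}--\eqref{f} and the smallness of $W$, we may choose $t_0$ so that $\lambda f'\ge1-\eta$, $\lambda/d\le1+\eta$, and the last term is at most $\frac18+\eta$ in modulus.

On $\Sigma_{t_0}$ we have $d|\sA|=O(t_0)<1/4$. Suppose that $d|\sA|$ reaches $1/4$ along a curve. At the first such point, let $e$ be an eigenvector with $|Y|=1/4$. Then
$$\lambda|Y|'\le-\frac{1-\eta}4+\frac{1+\eta}{16}+\frac18+\eta<0,$$
which is impossible. Thus $d|\sA|<1/4$.

If $t_*>0$, these estimates bound $D^2\Phi$ and keep $\nu\cdot\bn\ge3/4$ up to $\Sigma_{t_*}$. The noncharacteristic Cauchy problem on $\Sigma_t$ is then solvable in a layer whose thickness does not depend on $t$ as $t\downarrow t_*$. This contradicts maximality, so $t_*=0$.
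\end{proof}

\begin{theorem}\label{t:profile}
Let $v$ satisfy \eqref{v}, and let $a=e^{2b}$ with $b$ bounded and satisfying \eqref{b}. If
\begin{equation}\label{V}
V=a\,v(d)+O\big(|v'(d)|/\sqrt{v(d)}\big),
\end{equation}
then $V$ has the Herglotz property.
\end{theorem}

\begin{proof}
Take $\Phi$ from Lemma \ref{l:eik}, $\ell=\sqrt s$, and $T=\ln m$ near $\partial\Om$, extended smoothly inside. By \eqref{prof},
$$|\nabla T|=1/\lambda,\qquad\ell^{-2}\asymp m/\lambda,\qquad\ve^2\asymp1/(\lambda m)\to0 .$$
The first two derivatives of $T$ and of $\ln\ell$ are $O(\lambda^{-1})$ and $O(\lambda^{-2})$ respectively, so \eqref{P1} holds. We have $|\mathsf Q|\le|\sA|+2|\nabla f|=O(1/\lambda)$, which gives \eqref{P2}. Condition \eqref{P4} is \eqref{V}. For a unit vector $e\perp\nu$,
$$D^2\Phi(e,e)-\nabla\Phi\cdot\nabla\ln\ell=e^f\Big(\sA(e,e)+\frac{\nu\cdot\bn}{2sm}\Big)\ge\frac{e^f}\lambda\Big(\frac{1+\lambda_0}2-\frac{\lambda_0}4-o(1)\Big).$$
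This is \eqref{P3}. So $(\Phi,T,\ell)$ is a convex phase.

It remains to identify $\widehat\Om$ with $\overline\Om$. When parametrized by $t=d$, a ray $\xi$ solves $\dot x=-\nu/(\nu\cdot\bn)$. It therefore lands at a point $\Pi(\xi)\in\partial\Om$, and $|x(t)-\Pi(\xi)|\le2t$. Hence the identity of $\Om$ extends to a continuous map $\Pi:\widehat\Om\to\overline\Om$, which is onto by compactness.

Let $e$ be a unit vector tangent to $\Sigma_t$. Then $D\nu\,e=\sA e+(e\cdot\nu)\mathsf P\nabla f$, and
$$|e\cdot\nu|\,|\mathsf P\nabla f|\le|\nu-\bn|\,\big(\lambda^{-1}|\nu-\bn|+|\nabla b|\big)=o(1/t).$$
Since $D\nu\,e\perp\nu$ and $\nu-\bn\to0$, the derivative of $\nu/(\nu\cdot\bn)$ in the direction $e$ has norm at most $(\frac14+o(1))/t$.

Suppose that two distinct rays land at the same point. Then $D(t)=|x_1(t)-x_2(t)|$ satisfies $0<D(t)\le4t$. The two points can be joined in $\Sigma_t$ by a curve of length $(1+o(1))D(t)$. Hence $|\dot D|\le D/(2t)$ for small $t$, and so $D(t)\ge c\sqrt t$. This is a contradiction. Thus $\Pi$ is a homeomorphism.

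Finally $w=2\sqrt{a\,v(d)}\,(1+o(1))$, and the large level sets of $T$ are the surfaces $\Sigma_t$. Theorems \ref{t:martin} and \ref{t:trace} give the result.
\end{proof}

\subsection{The critical exponent}

Let $\alpha>2$, $v(t)=t^{-\alpha}$ and $\sigma_\alpha=(\alpha+2)/4>1$. Then
\begin{equation}\label{exps}
\sigma_\alpha(2-\gamma_\alpha)=2,\qquad\sigma_\alpha\gamma_\alpha=\alpha/2-1 .
\end{equation}

\begin{theorem}\label{t:crit}
If $a\in C^{\gamma_\alpha}(\overline\Om)$ is positive and $V=a\,d^{-\alpha}+O(d^{-1-\alpha/2})$, then $V$ has the Herglotz property.
\end{theorem}

\begin{proof}
Write $\gamma=\gamma_\alpha$. Extend $b_0=\frac12\ln a$ to a compactly supported function in $C^\gamma(\R^N)$, and put $B(x,h)=\int b_0(x+hz)\kappa(z)\,dz$. Since $\kappa$ is even, we have for $0<h\le1$
$$|B-b_0|\le Ch^\gamma,\qquad|D_{x,h}B|\le C(1+h^{\gamma-1}),\qquad|D^2_{x,h}B|\le Ch^{\gamma-2}.$$
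Near $\partial\Om$ we define $b(x)=B(x,h(x))$ with $h=Ld^{\sigma_\alpha}$, where $L$ is a large constant. Then $|\nabla h|\to0$ and $d^2|D^2h|\le Ch$. By \eqref{exps}, $d^2h^{\gamma-2}=L^{\gamma-2}$. Hence
$$d\,|\nabla b|=O(d+h^{\gamma/2}),\qquad d^2|D^2b|\le CL^{\gamma-2}+o(1),$$
where $C$ does not depend on $L$. As $\gamma<2$, \eqref{b} holds if $L$ is large. By \eqref{exps} again, $|a-e^{2b}|\,d^{-\alpha}=O(d^{-1-\alpha/2})$. So Theorem \ref{t:profile} applies with the coefficient $e^{2b}$. Since $e^{2b}/a\to1$, the two coefficients define the same trace.
\end{proof}

In the model case the weight can be made explicit.

\begin{corollary}\label{c:model}
Let $V=d^{-\alpha}$ with $\alpha>2$. For every nonnegative solution $u$, the measures
$$t^{-\alpha/4}\exp\Big(-\frac{2\,t^{1-\alpha/2}}{\alpha-2}\Big)\,u\,dS\big|_{\Sigma_t}$$
have a weak* limit as $t\to0$. Each element of $\mathfrak M_+(\partial\Om)$ is obtained from exactly one $u$.
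\end{corollary}

\begin{proof}
Let $p=\alpha/2$ and $h=d^{p/2}\exp(-d^{1-p}/(p-1))$. A computation gives $(\Delta-V)h=O(d^{-2}+d^{-p})h$. Hence, for $0<\eta<\min\{1,p-1\}$,
$$(\Delta-V)\big(h(1\pm d^\eta)\big)=\pm\,(2\eta+o(1))\,d^{\eta-1-p}\,h .$$
Near $\partial\Om$, the supersolution $h(1-d^\eta)$ dominates $c\,G_n(x_0,\cdot)$ for all $n$. The subsolution $h(1+d^\eta)$ vanishes on $\partial\Om$, so it is dominated by $Cg$. Thus $h\asymp g$. Since $\ell^{-2}\asymp d^{-1-p}$, Lemma \ref{l:formula} applies to $\psi=\chi h/g$. Therefore $h/g$ has a positive continuous extension to $\partial\Om$, and $2g$ may be replaced by $h$ in \eqref{trace}.
\end{proof}

\subsection{Non-uniqueness below the critical exponent}

\begin{theorem}\label{t:sharp}
Let $\alpha>2$, $y\in\partial\Om$, $0<\gamma<\gamma_\alpha$ and $\eta>0$. There is a positive $a\in C^\gamma(\overline\Om)\cap C^\infty(\Om)$ such that $V=a\,d^{-\alpha}$ has the following properties.

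\smallskip
\noindent(i) $V=d^{-\alpha}+O(d^{-1-\alpha/2-\eta})$.

\smallskip
\noindent(ii) Every nonnegative solution has a trace, and every $\mu\in\mathfrak M_+(\partial\Om)$ is a trace.

\smallskip
\noindent(iii) There is an $(N-1)$-parameter family of pairwise non-proportional minimal solutions, all with trace $\delta_y$.
\end{theorem}

\begin{proof}
Let $p=\alpha/2$, and take $1<\sigma<\sigma'<\sigma_\alpha$. Choose coordinates $x=(z,t)\in\R^{N-1}\times\R$ centred at $y$, with the $t$-axis along the inner normal. In the cusp $\mathcal C=\{|z|\le2t^\sigma,\ 0<t<t_0\}$, with $t_0$ small, we have $d=t+O(|z|^2)$ and $\nabla d=(0,1)+O(|z|)$.

Let $\vartheta$ be smooth and nonincreasing, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put $F(z)=\sigma'\int_{|z|}^\infty r\vartheta(r)\,dr$. Then $F\in C_c^\infty(\R^{N-1})$, $\nabla F=-\sigma'\vartheta(|z|)z$ and $D^2F\ge-\sigma'I$. In a thin collar of $\partial\Om$ we define
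$$\Phi=\frac{d^{1-p}}{p-1}+\phi,\qquad\phi=t^{2\sigma-1-p}F(z/t^\sigma)\ \text{ in }\mathcal C,\qquad\phi=0\ \text{ elsewhere},$$
and $a=d^\alpha|\nabla\Phi|^2$. We have
\begin{equation}\label{phi}
|\partial_t^iD_z^j\phi|\le C\,t^{2\sigma-1-p-i-j\sigma}.
\end{equation}
In particular $\nabla\Phi=d^{-p}(\bn+o(1))$ and $a\to1$. We extend $a$ to a smooth positive function in $\Om$.

\smallskip
{\it Regularity of $a$.} Near $\partial\Om$, the function $a-1=-2d^p\,\nabla d\cdot\nabla\phi+d^{2p}|\nabla\phi|^2$ is supported in $\mathcal C$. From \eqref{phi} and $\nabla_zd=O(t^\sigma)$ we get
$$|D^j(a-1)|\le C\,(t^\sigma)^{\gamma'-j}\quad(j=0,1,2),\qquad\gamma'=2-2/\sigma .$$
This implies that $a\in C^{\gamma'}(\overline\Om)$. Indeed, take two points, and let $t$ be the larger of their heights. If $\gamma'\le1$, we use the bound with $j=0$ when their distance exceeds $t^\sigma$, and the bound with $j=1$ otherwise. If $\gamma'>1$, we argue in the same way with $\nabla a$. Moreover $V-d^{-\alpha}=O(d^{2\sigma-2-\alpha})$. As $\sigma\uparrow\sigma_\alpha$, we have $\gamma'\uparrow\gamma_\alpha$ and $2\sigma-2-\alpha\uparrow-1-\alpha/2$. So $a\in C^\gamma(\overline\Om)$ and (i) holds, provided $\sigma$ is close to $\sigma_\alpha$.

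\smallskip
{\it The phase.} Take $T=-\ln d$ and $\ell=d^{\sigma_\alpha}$, so that $\ell^2=d^{1+p}$ and $\ve=d^{\sigma_\alpha-1}$. Conditions \eqref{P1}, \eqref{P2} and \eqref{P4} are immediate. By \eqref{phi}, $\ell^2D^2_z\phi=D^2F(z/t^\sigma)+o(1)$ in $\mathcal C$, and the other entries of $\ell^2D^2\phi$ are $o(1)$. Hence, for every unit vector $e$,
$$\ell^2\big(D^2\Phi(e,e)-\nabla\Phi\cdot\nabla\ln\ell\big)\ge p\,(e\cdot\bn)^2-\sigma'+\sigma_\alpha-o(1).$$
So \eqref{P3} holds near $\partial\Om$, and the phase is convex.

\smallskip
{\it The rays.} Since $\nu-\bn\to0$, the rays land on $\partial\Om$ and define a continuous surjection $\Pi:\widehat\Om\to\overline\Om$, as before. By Theorem \ref{t:trace}, the solution $u_\mu$, with $\mu\in\mathfrak M_+(\Gamma)$, has trace $\Pi_*\mu$. Every measure on $\partial\Om$ is of this form. Together with Theorem \ref{t:martin}, this proves (ii).

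On the surface $|z|=t^\sigma$ we have $\nabla_z\Phi=-\sigma't^{-1-p}z+O(t^{-p}|z|)$ and $\partial_t\Phi=-t^{-p}(1+o(1))$. Therefore, for small $t$,
$$\nabla\Phi\cdot\nabla\ln\frac{|z|}{t^\sigma}=t^{-1-p}\big(\sigma-\sigma'+o(1)\big)<0 .$$
A ray which meets $\{|z|<t^\sigma\}$ at a small height thus stays in this set and lands at $y$. These rays form a nonempty open subset of $\Gamma$. By Theorem \ref{t:martin}, the corresponding functions $M(\cdot,\xi)$ are minimal and pairwise non-proportional. Each of them has trace $\Pi_*\delta_\xi=\delta_y$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{Ag} S. Agmon, {\it Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations}, Princeton Univ. Press, 1982.
\bibitem{An} A. Ancona, Negatively curved manifolds, elliptic operators, and the Martin boundary, Ann. of Math. 125 (1987), 495--536.
\bibitem{Bo} J.-M. Bony, Principe du maximum dans les espaces de Sobolev, C. R. Acad. Sci. Paris S\'er. A 265 (1967), 333--336.
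\bibitem{CLN} E. Chasseigne, O. Ley, T.-T. Nguyen, A priori Lipschitz estimates for solutions of local and nonlocal Hamilton--Jacobi equations with Ornstein--Uhlenbeck operator, arXiv:1705.00921.
\bibitem{Co} G. Conforti, Coupling by reflection for controlled diffusion processes: turnpike property and large time behavior of Hamilton Jacobi Bellman equations, arXiv:2206.04009.
\bibitem{DGRT} J. I. D\'iaz, D. G\'omez-Castro, J.-M. Rakotoson, R. Temam, Linear diffusion with singular absorption potential and/or unbounded convective flow: the weighted space approach, arXiv:1710.07048.
\bibitem{FIL} Y. Fujita, H. Ishii, P. Loreti, Asymptotic solutions of viscous Hamilton--Jacobi equations with Ornstein--Uhlenbeck operator, Comm. Partial Differential Equations 31 (2006), 827--848.
\bibitem{GN} K. T. Gkikas, P.-T. Nguyen, Green kernel and Martin kernel of Schr\"odinger operators with singular potential and application to the B.V.P. for linear elliptic equations, arXiv:2002.10754.
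\bibitem{Ha} T. Hara, Boundary Harnack principle for abstract supersolutions on uniform domains, arXiv:2611.01586.
\bibitem{IL} H. Ishii, P.-L. Lions, Viscosity solutions of fully nonlinear second-order elliptic partial differential equations, J. Differential Equations 83 (1990), 26--78.
\bibitem{LR} T. Lindvall, L. C. G. Rogers, Coupling of multidimensional diffusions by reflection, Ann. Probab. 14 (1986), 860--872.
\bibitem{Ma} M. Marcus, Estimates of Green and Martin kernels for Schr\"odinger operators with singular potential in Lipschitz domains, arXiv:1801.09491.
\bibitem{MN} M. Marcus, P.-T. Nguyen, Schr\"odinger equations with singular potentials: linear and nonlinear boundary value problems, arXiv:1803.04214.
\bibitem{Mar} R. S. Martin, Minimal positive harmonic functions, Trans. Amer. Math. Soc. 49 (1941), 137--172.
\bibitem{Mu1} M. Murata, Structure of positive solutions to $(-\Delta+V)u=0$ in $\R^n$, Duke Math. J. 53 (1986), 869--943.
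\bibitem{Mu2} M. Murata, On construction of Martin boundaries for second order elliptic equations, Publ. RIMS 26 (1990), 585--627.
\bibitem{Mu3} M. Murata, Semismall perturbations in the Martin theory for elliptic equations, Israel J. Math. 102 (1997), 29--60.
\bibitem{Mu4} M. Murata, Uniqueness theorems for parabolic equations and Martin boundaries for elliptic equations in skew product form, J. Math. Soc. Japan 57 (2005), no. 2.
\bibitem{MT} M. Murata, T. Tsuchida, Positive solutions of Schr\"odinger equations and Martin boundaries for skew product elliptic operators, Adv. Differential Equations 22 (2017), 621--692.
\bibitem{Na} M. Nakai, Martin boundary over an isolated singularity of rotation free density, J. Math. Soc. Japan 26 (1974), no. 3.
\bibitem{Pi} R. G. Pinsky, {\it Positive Harmonic Functions and Diffusion}, Cambridge Univ. Press, 1995.
\bibitem{PP} A. Porretta, E. Priola, Global Lipschitz regularizing effects for linear and nonlinear parabolic equations, arXiv:1111.1748.
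\bibitem{Su} N. Suzuki, Martin boundary for $\Delta-P$, Hiroshima Math. J. 14 (1984), 67--74.
\bibitem{VY} L. V\'eron, C. Yarur, Boundary value problems with measures for elliptic equations with singular potentials, with an appendix by A. Ancona, J. Funct. Anal. 262 (2012), 733--772.
\end{thebibliography}

\end{document}
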